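\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{tikz}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fS}{{\mathfrak S}}

\newcommand{\piece}[3]{%
\begin{tikzpicture}[scale=.85,baseline=0,font=\small]
\draw (0,0)--(.5,.866)--(1,0)--cycle;
\node at (.07,.55) {$#1$}; \node at (.93,.55) {$#2$};
\node at (.5,-.25) {$#3$};
\end{tikzpicture}}

\newcommand{\trap}[4]{%
\begin{tikzpicture}[scale=1.3,baseline=0,font=\small]
#1
\draw (0,0)--(.5,.866)--(1.5,.866)--(2,0)--cycle;
\node at (.1,.5) {$#2$}; \node at (1,1.03) {$#3$};
\node at (1.9,.5) {$#4$};
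\node at (.5,-.17) {$x$}; \node at (1.5,-.17) {$y$};
\end{tikzpicture}}

\begin{document}

\title[A short proof of the two-step puzzle rule]{A short proof of the
  puzzle rule for two-step flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Buch, Kresch, Purbhoo, and
  Tamvakis that puzzles made from eight triangular pieces count the
  Schubert structure constants of two-step flag varieties.  We show
  that the product of Schubert polynomials defined by puzzles obeys the
  Leibniz rule for the operator $\sum_i \partial/\partial x_i$.
  Together with its behavior at $x_1=0$, this forces it to be the usual
  product.  The Leibniz rule comes from summing one local identity over
  the vertices of a puzzle, and the local identity is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

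In 1999 Knutson proposed that the Schubert structure constants of a
partial flag variety of type A should count certain tilings of a
triangle, called puzzles \cite{Kn}.  The proposal is correct for
Grassmannians \cite{KTW,KT} and fails in general.  Two-step flag
varieties are of special interest, since their structure constants
include the three-point, genus zero Gromov-Witten invariants of
Grassmannians \cite{BKT}.  This case was settled by Buch, Kresch,
Purbhoo, and Tamvakis \cite{BKPT}.  Our aim is to prove their theorem in
a few pages, by an elementary argument.

We know of three earlier proofs.  The original one \cite{BKPT} shows
that puzzles are compatible with the Pieri rule, by means of a bijection
that has 80 propagation rules and must control crossing propagation
paths.  Buch \cite{Bu} developed a mutation algorithm for puzzles and
used it to verify a recursion for the equivariant structure constants.
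Knutson and Zinn-Justin \cite{KZJ} obtained the rule as a limit of an
identity among $R$-matrices attached to representations of type $D_4$.
The last two proofs also give more, namely rules for equivariant
cohomology and equivariant $K$-theory, respectively.  Formulas of other
kinds are due to Coskun \cite{Co} for two-step flag varieties, and very
recently to Lam \cite{La} and to Spink and Tewari \cite{ST} for
arbitrary Schubert structure constants.  None of these results is used
below.

The {\em puzzle pieces\/} are the following eight unit triangles,
together with their rotations.  Reflections are not allowed.
\[
\piece{0}{0}{0}\ \ \piece{1}{1}{1}\ \ \piece{2}{2}{2}\ \
\piece{1}{0}{3}\ \ \piece{2}{1}{4}\ \ \piece{2}{0}{5}\ \
\piece{2}{3}{6}\ \ \piece{4}{0}{7}
\]
The labels $0,1,2$ are called {\em simple}.  A {\em puzzle\/} of size
$n$ is a tiling of an upright equilateral triangle of side $n$ by puzzle
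pieces, in which adjacent pieces give the same label to their common
edge.

Let $X=\Fl(a,b;n)$ be the variety of flags $A\subset B\subset\C^n$ with
$\dim A=a$ and $\dim B=b$, where $0\le a\le b\le n$.  A {\em
  012-string\/} is a sequence of simple labels.  It is a 012-string {\em
  for\/} $X$ if it consists of $a$ zeros, $b-a$ ones, and $n-b$ twos.
Such a string $u$ determines the coordinate flag $\langle e_i :
u_i=0\rangle\subset\langle e_i : u_i\le 1\rangle$, and the Schubert
variety $X_u$ is the closure of the orbit of this flag under the
invertible lower triangular matrices.

\begin{mainthm}[\cite{BKPT}]\label{thm:main}
  For all 012-strings $u$, $v$, $w$ for $X=\Fl(a,b;n)$, the number of
  puzzles whose left, right, and bottom sides read $u$, $v$, and $w$ in
  the clockwise direction is
  \[
  \int_X [X_u]\cdot[X_v]\cdot[X_w]\,.
  \]
\end{mainthm}

The earlier proofs compare puzzles with operators that raise degrees or
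that involve equivariant parameters.  We use instead the derivation
$\nabla=\sum_i\partial/\partial x_i$, which lowers degrees.  Hamaker,
Pechenik, Speyer, and Weigandt \cite{HPSW} computed its action on
Schubert polynomials.  In terms of 012-strings it only interchanges {\em
  adjacent\/} entries.  For this reason the Leibniz rule for puzzles
reduces to an identity for a hexagon made of six unit triangles, and
nothing has to be propagated through a puzzle.  The hexagon identity is
read off from 29 short table entries.  The resulting proof is not
bijective.

The idea that a product can be characterized by Leibniz rules is due to
Nenashev \cite{Ne}, who showed that $\nabla$ and a second derivation
$\xi$ determine the Littlewood-Richardson coefficients.  Pechenik and
Weigandt \cite{PW} used these derivations to obtain linear relations
among Schubert structure constants.  Here the specialization $x_1=0$
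takes the place of $\xi$.  Our auxiliary rhombus pieces are the
equivariant pieces of \cite{KT,Bu}, and the hexagon identity was
suggested by the first-order term of the Yang-Baxter equations in
\cite{ZJ,KZJ}.  What we believe to be new is the direct proof of the
Leibniz rule for puzzles, and its use to prove Theorem~\ref{thm:main}.

Section~\ref{sec:strategy} deduces Theorem~\ref{thm:main} from three
identities among puzzle numbers.  Two of them are proved in
section~\ref{sec:strips}.  Section~\ref{sec:local} contains the local
identity, and section~\ref{sec:leibniz} sums it to obtain the third,
which is the Leibniz rule.  Section~\ref{sec:quantum} recalls the
consequence for quantum cohomology.

\section{Strategy of the proof}\label{sec:strategy}

We will recognize the product of two Schubert polynomials by means of
the following observation.

\begin{lemma}\label{lem:principle}
  Let $F\in\Z[[x_1,\dots,x_b]]$ with $b\ge1$.  If $\nabla F=0$ and
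  $F(0,x_2,\dots,x_b)=0$, then $F=0$.
\end{lemma}
\begin{proof}
  Otherwise $F=x_1^d\,G$ with $d\ge1$ and $G(0,x_2,\dots,x_b)\neq0$.
  The coefficient of $x_1^{d-1}$ in $\nabla F$ is then
  $d\,G(0,x_2,\dots,x_b)\ne 0$.
\end{proof}

For a 012-string $u$, let $\ell(u)=\#\{i<j : u_i>u_j\}$, and set
\[
\Des(u)=\{k : u_k>u_{k+1}\}\,,\qquad \Asc(u)=\{k : u_k<u_{k+1}\}\,.
\]
We write $s_ku$ for the result of interchanging $u_k$ and $u_{k+1}$,
$\bar u$ for the result of deleting $u_1$, and $u2$ for the result of
appending a $2$.

Let $\cW(a,b)$ be the set of infinite 012-strings with exactly $a$ zeros
and $b-a$ ones.  We regard the 012-strings for $X$ as elements of
$\cW(a,b)$ by appending twos.  If $u\in\cW(a,b)$ and $u_p\ne2$, then
$\ell(u)\ge p-b$, so $\ell$ takes each value only finitely many times on
$\cW(a,b)$.

Given $u\in\cW(a,b)$, list the positions of its zeros, then of its ones,
and then of its twos, each in increasing order.  This list is a
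permutation $\pi_u$ of length $\ell(u)$ with no descents outside
$\{a,b\}$.  Let $\fS_u$ be the Schubert polynomial of $\pi_u$ \cite{LS}.
It is homogeneous of degree $\ell(u)$, lies in $\Z[x_1,\dots,x_b]$, and
is symmetric in $x_1,\dots,x_a$ and in $x_{a+1},\dots,x_b$.  We need
three known facts about these polynomials.

\begin{lemma}\label{lem:schubert}
  Let $u\in\cW(a,b)$.
  \begin{itemize}
  \item[(a)] Let $\cA\subset\cB$ be the tautological bundles on $X$.
    Substitute the Chern roots of $\cA^\vee$ for $x_1,\dots,x_a$ and
    those of $(\cB/\cA)^\vee$ for $x_{a+1},\dots,x_b$.  Then $\fS_u$
    becomes $[X_u]$ if $u$ is a 012-string for $X$, and zero otherwise.
  \item[(b)] Assume that $b\ge1$, and let $m\in\{0,1\}$ be the smallest
    entry of $u$.  Then $\fS_u(0,x_2,\dots,x_b)$ equals $\fS_{\bar
      u}(x_2,\dots,x_b)$ if $u_1=m$, and zero otherwise.
  \item[(c)] We have $\nabla\fS_u=\sum_{k\in\Des(u)}k\,\fS_{s_ku}$.
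  \end{itemize}
\end{lemma}
\begin{proof}
  The first case of (a) is the theorem that Schubert polynomials
  represent Schubert classes, see \cite[Chapter 10]{Fu}.  The second
  case follows by restriction from $\Fl(a,b;n')$ for large $n'$.  Indeed,
  if $u_p\ne2$ for some $p>n$, then the Schubert variety of $u$ contains
  no flag with $B\subset\langle e_1,\dots,e_n\rangle$.

  By \cite{BJS}, $\fS_\pi$ is the sum of the monomials $x_{i_1}\cdots
  x_{i_\ell}$ over all reduced words $(h_1,\dots,h_\ell)$ of $\pi$ and
  all sequences $1\le i_1\le\dots\le i_\ell$ such that $i_j\le h_j$ for
  all $j$, and $i_j<i_{j+1}$ whenever $h_j<h_{j+1}$.  A term without
  $x_1$ has $h_j\ge2$ for all $j$, which requires $\pi(1)=1$.  For
  $\pi=\pi_u$ this means that $u_1=m$.  In that case, subtracting $1$
  from every $h_j$ and $i_j$ matches the terms without $x_1$ with the
  terms of $\fS_{\bar u}$.  This proves (b).

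  The formula of \cite[\S1]{HPSW}, where Schubert polynomials are
  indexed by the inverse permutations, states that $\nabla\fS_\pi=\sum
  k\,\fS_{s_k\pi}$, summed over all $k$ such that $k+1$ precedes $k$ in
  $\pi$.  (Since $\nabla$ commutes with divided differences, it suffices
  to check this for a longest permutation, whose Schubert polynomial is
  a monomial.)  For $\pi=\pi_u$ the condition says that $k\in\Des(u)$,
  and then $s_k\pi_u=\pi_{s_ku}$.  This gives (c).
\end{proof}

For 012-strings $u$, $v$, $w$ of the same finite length, let $C^w_{u,v}$
be the number of puzzles with $u$ on the left side, $v$ on the right
side, and $w$ on the bottom side, all read {\em from left to right}.
Thus $u$ and $v$ are read clockwise, and $w$ counter-clockwise.  For
empty strings this number is $1$.  The three parts of
Lemma~\ref{lem:schubert} have the following counterparts for puzzles.

\begin{prop}\label{prop:key}
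  Let $u$, $v$, and $w$ be 012-strings of length $n\ge1$.
  \begin{itemize}
  \item[(a)] We have $C^{w2}_{u2,v2}=C^w_{u,v}$.
  \item[(b)] Let $m\in\{0,1\}$.  Assume that $w_1=m$ and that no entry
    of $u$ is smaller than $m$.  Then $C^w_{u,v}$ equals $C^{\bar
      w}_{\bar u,\bar v}$ if $u_1=v_1=m$, and zero otherwise.
  \item[(c)] If $w_n=2$, then
    \begin{equation}\label{eqn:leibniz}
      \sum_{k\in\Asc(w)}k\,C^{s_kw}_{u,v}\ =\
      \sum_{k\in\Des(u)}k\,C^w_{s_ku,v}+\sum_{k\in\Des(v)}k\,C^w_{u,s_kv}\,.
    \end{equation}
  \end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:key}(a), we can define $C^w_{u,v}$ for
  $u,v,w\in\cW(a,b)$ by truncating the three strings at any sufficiently
  large length.  Parts (b) and (c) remain valid for infinite strings,
  and the hypothesis in (c) is then automatic.  Define the power series
  \[
  F_{u,v}\ =\ \fS_u\,\fS_v-\sum_{w\in\cW(a,b)}C^w_{u,v}\,\fS_w
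  \ \in\ \Z[[x_1,\dots,x_b]]\,.
  \]
  We show that $F_{u,v}=0$, by induction on $b$ and, for fixed $b$, by
  induction on $\ell(u)+\ell(v)$.  If $b=0$, then all entries are twos
  and $F_{u,v}=1-1=0$.

  Let $b\ge1$, and let $m$ be the smallest entry of the strings in
  $\cW(a,b)$.  By Lemma~\ref{lem:schubert}(b) and
  Proposition~\ref{prop:key}(b), the series $F_{u,v}(0,x_2,\dots,x_b)$
  equals $F_{\bar u,\bar v}(x_2,\dots,x_b)$ if $u_1=v_1=m$, and zero
  otherwise.  It therefore vanishes by the induction on $b$.

  Next, Lemma~\ref{lem:schubert}(c) shows that $\nabla\sum_w
  C^w_{u,v}\fS_w$ is the sum over $w$ of $\fS_w$ times the left side of
  \eqref{eqn:leibniz}.  Applying \eqref{eqn:leibniz} to this sum and the
  product rule to $\fS_u\fS_v$, we obtain
  \[
  \nabla F_{u,v}\ =\ \sum_{k\in\Des(u)}k\,F_{s_ku,v}
  +\sum_{k\in\Des(v)}k\,F_{u,s_kv}\,.
  \]
  The right side vanishes by the induction on $\ell(u)+\ell(v)$; it is
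  an empty sum when $\ell(u)+\ell(v)=0$.  Hence $F_{u,v}=0$ by
  Lemma~\ref{lem:principle}.

  Now let $u$ and $v$ be 012-strings for $X$, and apply
  Lemma~\ref{lem:schubert}(a) to each homogeneous component of
  $F_{u,v}$.  This gives $[X_u]\cdot[X_v]=\sum_w C^w_{u,v}[X_w]$, where
  $w$ runs over the 012-strings for $X$.  The Poincar\'e dual basis
  element to $[X_w]$ is $[X_{w^\vee}]$, where $w^\vee$ is $w$ reversed.
  The integral in Theorem~\ref{thm:main} is thus $C^{w^\vee}_{u,v}$, as
  claimed.
\end{proof}

\section{Forced strips}\label{sec:strips}

In this section we prove parts (a) and (b) of
Proposition~\ref{prop:key}, by an argument similar to that of
\cite[Lemma 3.1]{BKPT}.  For each label $x$, let $L_x$ be the set of
words $yz$ such that some puzzle piece has the labels $x,y,z$ in
clockwise order:
\begin{equation}\label{eqn:L}
\begin{aligned}
  L_0&=\{00,31,52,74\}, & L_3&=\{10,62\}, & L_6&=\{23\},\\
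  L_1&=\{11,03,42\},    & L_4&=\{21,07\}, & L_7&=\{40\}.\\
  L_2&=\{22,14,05,36\}, & L_5&=\{20\},
\end{aligned}
\end{equation}
A {\em vertical rhombus\/} is the union of two unit triangles that share
a horizontal edge.  We call its sides NW, NE, SE, and SW.

\begin{lemma}\label{lem:strip}
  Let $m\in\{0,1\}$, and let $c$ be a simple label with $c\ge m$.
  \begin{itemize}
  \item[(a)] An upright piece with bottom label $m$ and left label $c$
    has all its labels equal to $m$.  There is exactly one way to fill a
    vertical rhombus with two pieces so that its SW label is $m$ and its
    NW label is $c$.  The NE label is then $m$ and the SE label is $c$.
  \item[(b)] An upright piece with bottom label $2$ and a simple right
    label has all its labels equal to $2$.  There is exactly one way to
    fill a vertical rhombus with two pieces so that its SE label is $2$
    and its NE label is a given simple label $d$.  The NW label is then
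    $2$ and the SW label is $d$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The only word of $L_m$ that starts with a simple label $\ge m$ is
  $mm$, which proves the first claim of (a).  For the rhombus, let $h$,
  $f$, and $c'$ be the horizontal, NE, and SE labels.  The conditions
  are $hc'\in L_m$ and $cf\in L_h$.  By \eqref{eqn:L}, the solutions
  $(hc',cf)$ are $(00,00)$, $(31,10)$, $(52,20)$ for $m=0$, and
  $(11,11)$, $(42,21)$ for $m=1$.  This proves (a).

  As observed in \cite[\S2]{BKPT}, the set of pieces is preserved if we
  reflect in a vertical line and interchange the labels
  $0\leftrightarrow2$, $3\leftrightarrow4$, $6\leftrightarrow7$.  This
  turns the case $m=0$ of (a) into (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(a) and (b)]
  The strip along the left side of a puzzle of size $n$ consists of the
  lower left corner triangle followed by $n-1$ vertical rhombi.  The
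  rest of the puzzle is a triangle of size $n-1$.  Under the hypotheses
  of (b), we fill the strip from the bottom up using
  Lemma~\ref{lem:strip}(a).  This is impossible unless $u_1=m$.  If
  $u_1=m$, then there is exactly one filling.  It puts the label $m$ on
  the first edge of the right side, and the string $\bar u$ on the left
  side of the remaining triangle.  Part (b) follows.

  For (a), we apply Lemma~\ref{lem:strip}(b) in the same way to the
  strip along the right side of a puzzle with border $u2$, $v2$, $w2$.
  This strip has exactly one filling, and the remaining triangle has
  border $u$, $v$, $w$.
\end{proof}

\section{Trapezoids and hexagons}\label{sec:local}

Set
\[
\Sigma=\{01,\ 02,\ 04,\ 06,\ 12,\ 32,\ 34,\ 72\}\,.
\]
A {\em rhombus piece\/} is a rhombus formed by two unit triangles, whose
four sides have the labels $p,q,p,q$ for some $pq\in\Sigma$, when read
clockwise starting from an obtuse corner.  Its short diagonal has no
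label.  Rhombus pieces may be placed in any orientation.  They serve only
as a counting device, and the word {\em piece\/} by itself will still
mean a triangular one.

Consider a trapezoid made of three unit triangles, with the labels $x,y$
on its base.  We can fill it with three pieces, or with one rhombus
piece and one piece, and in the latter case the rhombus lies on the left
or on the right.
\[
\trap{\draw (.5,.866)--(1,0)--(1.5,.866);
  \node at (.62,.35) {$f$}; \node at (1.38,.35) {$g$};}{r}{z}{t}
\qquad
\trap{\fill[black!15] (0,0)--(.5,.866)--(1.5,.866)--(1,0)--cycle;
  \draw (1,0)--(1.5,.866); \node at (1.38,.35) {$q$};}{q}{x}{t}
\qquad
\trap{\fill[black!15] (1,0)--(.5,.866)--(1.5,.866)--(2,0)--cycle;
  \draw (.5,.866)--(1,0); \node at (.62,.35) {$p$};}{r}{y}{p}
\]
We record each filling by the three-letter word on its left, top, and
right sides, regarded as a basis element of the free abelian group $M$
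on all such words.  Summing over the fillings of the three kinds gives
\begin{align*}
  T(x,y)&=\sum\,[rzt] &&\text{over } rf\in L_x,\ gt\in L_y,\ gf\in L_z\,,\\
  R'(x,y)&=\sum\,[qxt] &&\text{over } xq\in\Sigma,\ qt\in L_y\,,\\
  R''(x,y)&=\sum\,[ryp] &&\text{over } py\in\Sigma,\ rp\in L_x\,.
\end{align*}
Set $R(x,y)=R'(x,y)+R''(x,y)$.

\begin{lemma}\label{lem:local}\mbox{}
  \begin{itemize}
  \item[(a)] If $x$ and $y$ are simple, then $R(x,y)$ equals $T(y,x)$
    for $x<y$, and zero for $x\ge y$.
  \item[(b)] The tensor $H=\sum_{x,y}R(x,y)\otimes T(y,x)\in M\otimes M$,
    where the sum is over all pairs of labels, is symmetric.
  \end{itemize}
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{|c|c|c||c|c|c||c|c|c|}
\hline
xy & R' & R'' & xy & R' & R'' & xy & R' & R''\\
\hline\hline
01 & 101,\,402 & 010       & 14 & 211 & 043       & 52 &     & 220\\
02 & 202,\,104 & 020,\,321 & 16 & 213 &           & 54 &     & 240\\
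03 & 100,\,602 &           & 31 & 432 & 110       & 56 &     & 260\\
04 & 201       & 040       & 32 & 232 & 120       & 62 &     & 223\\
05 & 200       &           & 35 & 230 &           & 64 &     & 243\\
07 & 400       &           & 37 & 430 &           & 71 &     & 410\\
12 & 212       & 121,\,023 & 42 &     & 221,\,027 & 75 & 270 &    \\
\hline
\end{array}
\]
\caption{The pairs with $R(x,y)=T(y,x)\neq0$.}
\label{tab:regular}
\end{table}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|}
\hline
xy & R'(x,y) & R''(x,y) & T(y,x)\\
\hline\hline
36 & 233 & 160 & \\
74 & 271 & 440 & \\
76 & 273 & 460 & \\
\hline
06 & 203 & 060 & 210\\
34 & 231 & 140 & 210\\
72 & 272 & 420 & 210\\
\hline
15 & 210 &     & 203,\,231,\,272\\
51 &     & 210 & 060,\,140,\,420\\
\hline
\end{array}
\]
\caption{The other pairs with $R(x,y)\ne0$.}
\label{tab:other}
\end{table}

\begin{proof}
  Each $pq\in\Sigma$ gives $|L_q|$ fillings with the rhombus on the left
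  and $|L_p|$ fillings with the rhombus on the right, so there are 24 of
  each kind in all.  Tables~\ref{tab:regular} and~\ref{tab:other} list
  them according to the base $xy$.  A cell stands for the sum of its
  words, and an empty cell for zero.  For each base that occurs, we
  compute $T(y,x)$ from \eqref{eqn:L}: choose $rf\in L_y$ and $gt\in
  L_x$, and look for $gf$ in one of the sets $L_z$.  For the pairs in
  Table~\ref{tab:regular} the result consists of exactly the words
  listed under $R'$ and $R''$.  For the remaining pairs it is shown in
  Table~\ref{tab:other}.

  For example, take $xy=02$.  The words $22,14\in L_2$ give
  $R'(0,2)=[202]+[104]$, and the words $00,31\in L_0$ give
  $R''(0,2)=[020]+[321]$.  The choices $(rf,gt)$ that contribute to
  $T(2,0)$ are $(22,52)$, $(14,74)$, $(05,00)$, and $(36,31)$, and they
  give the same four words.

  The only pairs of simple labels in the tables are $01$, $02$, and
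  $12$, and all three are in Table~\ref{tab:regular}.  This proves (a).
  Each pair in Table~\ref{tab:regular} contributes the symmetric tensor
  $R(x,y)\otimes R(x,y)$ to $H$.  The first three pairs in
  Table~\ref{tab:other} contribute zero.  The last five together
  contribute $Z\otimes[210]+[210]\otimes Z$, where
  \[
  Z=[203]+[231]+[272]+[060]+[140]+[420]\,.
  \]
  This proves (b).
\end{proof}

\section{A Leibniz rule for puzzles}\label{sec:leibniz}

It remains to prove Proposition~\ref{prop:key}(c).  Fix 012-strings $u$,
$v$, $w$ of length $n$, and place them on the border of the triangle of
size $n$ as in the definition of $C^w_{u,v}$.  For each interior unit
edge $e$, let $N(e)$ be the number of tilings with these border labels
and matching interior labels that consist of one rhombus piece, with
short diagonal $e$, and otherwise of triangular pieces.

For $0\le i\le j\le n$, let $(i,j)$ be the vertex reached from the lower
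left corner by $i$ steps east and $j-i$ steps north-east.  The vertices
on the left, right, and bottom sides are $(0,k)$, $(k,n)$, and $(k,k)$.
For $0<k<n$ they separate the $k$-th and $(k+1)$-st entries of $u$, $v$,
and $w$, respectively, and each of them meets exactly two interior
edges.  Let $\alpha_k$, $\beta_k$, and $\gamma_k$ be the sums of $N(e)$
over these two edges, at $(0,k)$, $(k,n)$, and $(k,k)$, respectively.

\begin{lemma}\label{lem:vertex}\mbox{}
  \begin{itemize}
  \item[(a)] We have $\alpha_k=C^w_{s_ku,v}$ for $k\in\Des(u)$,
    $\beta_k=C^w_{u,s_kv}$ for $k\in\Des(v)$, and
    $\gamma_k=C^{s_kw}_{u,v}$ for $k\in\Asc(w)$.  In all other cases
    these numbers are zero.
  \item[(b)] At an interior vertex, the sum of $N(e)$ over two
    consecutive edges is equal to its sum over the two opposite edges.
  \end{itemize}
\end{lemma}
\begin{proof}
  The three unit triangles at $(k,k)$ form a trapezoid with base
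  $w_k,w_{k+1}$.  Fix a tiling of its complement by pieces, which
  together with the border determines the word on its other three
  sides.  The extensions counted by $\gamma_k$ are enumerated by the
  coefficient of this word in $R(w_k,w_{k+1})$.  Those counted by
  $C^{s_kw}_{u,v}$ are enumerated by its coefficient in
  $T(w_{k+1},w_k)$.  The claim about $\gamma_k$ now follows from
  Lemma~\ref{lem:local}(a).  After a rotation, the same argument applies
  to the other two sides.  Since $u$ and $v$ are read clockwise, the
  bases are then $u_{k+1},u_k$ and $v_{k+1},v_k$, so descents take the
  place of ascents.  This proves (a).

  For (b), we may rotate so that the two edges point north-west and
  north-east.  The six unit triangles at the vertex form a hexagon.  Fix
  a tiling of its complement by pieces, and let $\omega$ and $\omega'$
  be the words read clockwise on the three upper and the three lower
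  sides of the hexagon.  The horizontal diameter cuts the hexagon into
  two trapezoids.  If the upper one has base $x,y$, then the lower one,
  turned through 180 degrees, has base $y,x$.  Hence the number of
  fillings of the hexagon with the rhombus piece in the upper half is
  the coefficient of $[\omega]\otimes[\omega']$ in $H$.  With the
  rhombus piece in the lower half, it is the coefficient of
  $[\omega']\otimes[\omega]$.  These are equal by
  Lemma~\ref{lem:local}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(c)]
  At each vertex, write $N_{\rightarrow}$, $N_{\nearrow}$, and so on,
  for the value of $N$ on the edge that leaves the vertex in the
  indicated direction.  This value is taken to be zero if there is no
  such interior edge.  Define two functions on the vertices by
  \[
  \varphi=N_{\rightarrow}+N_{\searrow}-N_{\leftarrow}-N_{\nwarrow}\,,
  \qquad
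  \psi=N_{\leftarrow}+N_{\swarrow}-N_{\rightarrow}-N_{\nearrow}\,.
  \]
  We evaluate the sum
  \[
  S=\sum_{0\le i\le j\le n}\big(j\,\varphi(i,j)+i\,\psi(i,j)\big)
  \]
  in two ways.

  First we collect terms by edges.  The coefficient of $N(e)$ is $j-j$
  if $e$ joins $(i,j)$ to $(i+1,j)$, it is $-i+i$ if $e$ joins $(i,j)$
  to $(i,j+1)$, and it is $(j-i)+\big((i+1)-(j+1)\big)$ if $e$ joins
  $(i,j)$ to $(i+1,j+1)$.  Hence $S=0$.

  Next we collect terms by vertices.  Both $\varphi$ and $\psi$ vanish
  at the interior vertices by Lemma~\ref{lem:vertex}(b), and they vanish
  at the corners.  For $0<k<n$, the vertex $(0,k)$ contributes
  $k\alpha_k$, the vertex $(k,k)$ contributes $-k\gamma_k$, and the
  vertex $(k,n)$ contributes $k\beta_k-n\,N_{\leftarrow}(k,n)$.
  Therefore
  \begin{equation}\label{eqn:sum}
    \sum_{k=1}^{n-1}k\,(\alpha_k+\beta_k-\gamma_k)
    \ =\ n\sum_{k=1}^{n-1}N_{\leftarrow}(k,n)\,.
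  \end{equation}

  In a tiling counted by $N_{\leftarrow}(k,n)$, the rhombus piece is one
  of the vertical rhombi in the strip along the right side.  Since
  $w_n=2$, we can apply Lemma~\ref{lem:strip}(b) to the part of the
  strip below it, starting from the corner, and find that its SE label
  is $2$.  But the SE label of a vertical rhombus piece is the first
  letter of a word in $\Sigma$, and no such word starts with $2$.  So
  the right side of \eqref{eqn:sum} vanishes.  By
  Lemma~\ref{lem:vertex}(a), the vanishing of the left side is the
  identity \eqref{eqn:leibniz}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The quantum Littlewood-Richardson rule}\label{sec:quantum}

We close by recalling the application given in \cite[\S8]{BKPT}.  The
Schubert varieties $Y_u$ of the Grassmannian $Y=\Fl(r,r;n)$ are indexed
by strings of $r$ zeros and $n-r$ twos.  For $0\le d\le\min(r,n-r)$, let
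$u_{(d)}$ be the string in which the $d$ leftmost twos and the $d$
rightmost zeros of $u$ have been replaced by ones.

\begin{mainthm}[\cite{BKPT}]
  Assume that $0\le d\le\min(r,n-r)$ and
  $\ell(u)+\ell(v)+\ell(w)=r(n-r)+nd$.  Then the Gromov-Witten invariant
  $\langle[Y_u],[Y_v],[Y_w]\rangle_d$ counts the puzzles whose three
  sides read $u_{(d)}$, $v_{(d)}$, $w_{(d)}$ in the clockwise direction.
\end{mainthm}
\begin{proof}
  By \cite[Corollary 1]{BKT}, this invariant is the triple intersection
  number of the Schubert classes indexed by $u_{(d)}$, $v_{(d)}$,
  $w_{(d)}$ on $\Fl(r-d,r+d;n)$.  Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
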